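\documentclass[10pt, conference, a4paper]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\m}{\mathcal}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Upper Bounds on the Noise Threshold of Quantum Circuits with Arbitrary Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 3pt

\maketitle

\begin{abstract}
Razborov showed that a deep quantum circuit with arbitrary gates of fan-in $k$ forgets its input when its wires are depolarized with probability $p>1-1/k$. Kempe, Regev, Unger and de Wolf lowered this to $1-\Theta(1/\sqrt{k})$ for unitary gates and a one-qubit output, and left the general case open. Here, we prove that $p>1-1/\sqrt{k+3}$ suffices for arbitrary gates and joint measurements of all outputs. This is the classical Evans--Schulman bound with $k+3$ in place of $k$, and its order in $k$ is optimal. For fan-in two we lower Razborov's bound from $50\%$ to $39.3\%$. The proofs replace the noise by erasures, in the manner of Samorodnitsky's inequality. Nonsymmetric noise is treated as well, with explicit bounds for Pauli channels and for thermal relaxation.
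\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\m{C}$ be a quantum circuit, that is, a finite acyclic network of gates joined by wires, where each wire carries one qubit. A gate is an arbitrary quantum channel from its incoming wires to its outgoing wires. It has at most $k$ incoming wires (possibly none), and any number of outgoing wires. In particular, gates may measure, discard qubits and prepare fresh ones. Every wire, including the input and output wires, passes through the depolarizing channel
\begin{align}
\m{D}(X)=\eta X+(1-\eta)\Tr(X)\tfrac{I}{2},\qquad \eta\triangleq 1-p,\nonumber
\end{align}
where $0<p<1$. We write $\m{C}(\rho)$ for the state of the $m$ output wires when the input wires are in the (possibly entangled) state $\rho$, and study
\begin{align}
\delta(\m{C})\triangleq\max_{\rho_0,\rho_1}\tfrac{1}{2}\left\|\m{C}(\rho_0)-\m{C}(\rho_1)\right\|_1.\nonumber
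\end{align}
The \emph{length} $T$ of $\m{C}$ is the least number of wires on a directed path from an input wire to an output wire. The question is how much noise forces $\delta(\m{C})$ to vanish as $T$ grows, whatever the gates and the width of the circuit. Beyond that noise level not even one classical bit can be protected, so it bounds the threshold of every fault-tolerance scheme in this model.

Percolation gives a first answer. Declare each wire open with probability $\lambda$, independently, and let $\pi_\lambda(\m{C})$ be the probability that some directed path of open wires starts with an input wire and ends with an output wire. Counting paths backwards from the outputs gives
\begin{align}
\pi_\lambda(\m{C})\leq m(k\lambda)^T.\label{eq:paths}
\end{align}
The channel $\m{D}$ is a degraded version of an erasure channel that delivers its input with probability $\eta$. Hence $\delta(\m{C})\leq\pi_\eta(\m{C})$, and the input is forgotten whenever
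\begin{align}
p>1-1/k.\label{eq:razborov}
\end{align}
The bound~\eqref{eq:razborov} is due to Razborov~\cite{razborov04}, and to our knowledge it is the best one known for arbitrary gates. For classical circuits, Evans and Schulman~\cite{es99} proved the much stronger bound $p>1-1/\sqrt{k}$. Kempe, Regev, Unger and de Wolf~\cite{kruw10} obtained the quantum bound
\begin{align}
p>1-\sqrt{2^{1/k}-1}\label{eq:kruw}
\end{align}
under two restrictions: the multi-qubit gates are mixtures of unitaries, and a single output qubit is measured. Their work leaves open whether such a bound holds without these restrictions.

Other known bounds answer different questions. Those of~\cite{bcllsu06,pv10} concern architectures based on Clifford gates. Fawzi, M\"uller-Hermes and Shayeghi~\cite{fms22} rule out the protection of \emph{quantum} inputs when the noise has zero quantum capacity, which is the case for $p\geq\tfrac{1}{3}$. This does not make $\delta(\m{C})$ small. In fact, circuits of large fan-in can remember a bit even under entanglement-breaking noise (see Section~\ref{sec:asymptotics}).

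Our starting point is the method used by Ordentlich~\cite{ordentlich16} for hidden Markov processes. There, an inequality of Samorodnitsky~\cite{samorodnitsky16} replaces a binary symmetric channel (BSC) by an erasure channel that erases far more often than degradation would allow, and the erased process is then analyzed exactly. We carry out such a replacement inside a quantum circuit. The result is the bound $\delta(\m{C})^2\leq\pi_\lambda(\m{C})$, with an explicit $\lambda<\eta$ that satisfies $\lambda=\eta^2+\m{O}(\eta^4)$. It improves on~\eqref{eq:razborov} for every $k\geq 2$, and for $k\geq 8$ it also improves on~\eqref{eq:kruw}, with both restrictions removed. The exact threshold for a given $k$ is not determined here.

We also extend the bound to noise that is not depolarizing, and evaluate it for Pauli channels and for thermal relaxation.

\section{Preliminaries}\label{sec:prel}

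Let $\mathbf{Y}$ be the output of a BSC with crossover probability $(1-\eta)/2$ and input $\mathbf{X}\in\{0,1\}^n$, and let $S$ contain each coordinate independently with probability $\lambda=\eta^2$. The inequality behind~\cite{ordentlich16}, in the form given by Polyanskiy and Wu~\cite{pw17}, states that
\begin{align}
I(U;\mathbf{Y})\leq I(U;\mathbf{X}_S|S)\label{eq:PW}
\end{align}
whenever $U\to\mathbf{X}\to\mathbf{Y}$. In~\cite{pw17} the same comparison yields a percolation bound for classical networks, which is the model for our main theorem.

Quantum comparisons of this kind were studied in~\cite{hrs22}. Zhu and Wang~\cite{zw26} certify them by estimating the observables of one channel from the output of another, without bias and with a smaller second moment; see also~\cite{hirche26}. We borrow this device, and prove the instances that we need.

Let $\sigma_0=I,\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. An operator is \emph{supported} on a set of wires if it acts as the identity on all others. The adjoint of a channel $\m{G}$ is denoted by $\m{G}^*$. It is unital and completely positive, and every such map $\Phi$ satisfies Kadison's inequality~\cite{kadison52}
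\begin{align}
\Phi(Z)^2\leq\Phi(Z^2)\quad\text{for Hermitian }Z.\label{eq:kadison}
\end{align}
Note that $\m{D}^*=\m{D}$. We write $\m{D}_A$ for $\m{D}$ applied to every wire in a set $A$.

An operator on a qubit and a finite-dimensional reference system $R$ can be written as $Z=Z_0+B$, where $Z_0=I\otimes b_0$ and $B=\sum_{j=1}^3\sigma_j\otimes b_j$.

\begin{proposition}
Let $\lambda=3\eta^2/(1+2\eta)$ and $Z_1=Z_0+\frac{\eta}{\lambda}B$. Then
\begin{align}
\lambda Z_1+(1-\lambda)Z_0&=\m{D}(Z),\label{eq:mean}\\
\lambda Z_1^\dagger Z_1+(1-\lambda)Z_0^\dagger Z_0&\leq\m{D}(Z^\dagger Z),\label{eq:second}
\end{align}
where $\m{D}$ acts on the qubit.
\label{prop:wire}
\end{proposition}

\begin{proof}
Both sides of~\eqref{eq:mean} equal $Z_0+\eta B$. Both sides of~\eqref{eq:second} contain the terms $Z_0^\dagger Z_0+\eta(Z_0^\dagger B+B^\dagger Z_0)$. After removing them, it remains to show that
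\begin{align}
\frac{\eta^2}{\lambda}B^\dagger B\leq\eta B^\dagger B+(1-\eta)\sum_{j=1}^3 I\otimes b_j^\dagger b_j.\nonumber
\end{align}
This holds since $\eta^2/\lambda=\eta+(1-\eta)/3$, and $B^\dagger B\leq 3\sum_j I\otimes b_j^\dagger b_j$ by the Cauchy--Schwarz inequality.
\end{proof}

Proposition~\ref{prop:wire} is an operator form of~\eqref{eq:PW}. The next statement makes the connection explicit, although only the operator form is used later.

\begin{proposition}
Let $U$ be a finite random variable encoded in a state of $n$ qubits $\mathbf{X}$, and let $\mathbf{Y}$ be the output of $\m{D}^{\otimes n}$. Then~\eqref{eq:PW} holds for the quantum mutual information with $\lambda=3\eta^2/(1+2\eta)$.
\label{prop:qPW}
\end{proposition}

\begin{proof}
For positive definite states $\rho,\rho'$, the relative entropy in nats is $D(\rho\|\rho')=\int_0^\infty q_t(\rho,\rho')(1+t)^{-2}dt$~\cite{lr99}, where $q_t(\rho,\rho')$ is the maximum over all operators $Z$ of
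\begin{align}
2\,\mathrm{Re}\,\Tr\big(Z^\dagger(\rho-\rho')\big)-\Tr(\rho'ZZ^\dagger)-t\,\Tr(\rho Z^\dagger Z).\nonumber
\end{align}
Let $\rho,\rho'$ be states of a qubit and a reference $R$. Applying Proposition~\ref{prop:wire} to $Z$ and to $Z^\dagger$ gives
\begin{align}
q_t(\m{D}\rho,\m{D}\rho')\leq\lambda q_t(\rho,\rho')+(1-\lambda)q_t(\rho_R,\rho'_R).\nonumber
\end{align}
Integrating, and treating the $n$ qubits one at a time, we obtain $D(\m{D}^{\otimes n}\rho\|\m{D}^{\otimes n}\rho')\leq\EE D(\rho_S\|\rho'_S)$. Now let $\rho$ be the state that encodes $U=u$, let $\rho'$ be the average state, and average over $u$. Singular states follow by continuity of the mutual information.
\end{proof}

\begin{remark}
The classical value $\lambda=\eta^2$ is not admissible in Proposition~\ref{prop:qPW}. Encode a uniform bit in the states $(|0^n\rangle\pm|1^n\rangle)/\sqrt{2}$, so that $I(U;\mathbf{X}_S|S)=\lambda^n\ln 2$. The two noisy states commute, and differ only by exchanging the eigenvalues $(r\pm\eta^n)/2$, where $r=(\frac{1+\eta}{2})^n+(\frac{1-\eta}{2})^n$. Thus $I(U;\mathbf{Y})\geq\eta^{2n}/(2r)$, and letting $n\to\infty$ shows that $\lambda\geq 2\eta^2/(1+\eta)$ is necessary.
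\label{rem:ghz}
\end{remark}

\section{Main Result}\label{sec:main}

For two states $\rho_0,\rho_1$ we use the notation $\Delta\triangleq(\rho_0-\rho_1)/2$ and $\bar\rho\triangleq(\rho_0+\rho_1)/2$. Since $-\bar\rho\leq\Delta\leq\bar\rho$, every Hermitian $H$ satisfies
\begin{align}
(\Tr\,\Delta H)^2\leq(\Tr\,\bar\rho|H|)^2\leq\Tr\,\bar\rho H^2.\label{eq:base}
\end{align}
We first apply Proposition~\ref{prop:wire} to all the wires of a circuit.

\begin{proposition}
For $\lambda=3\eta^2/(1+2\eta)$, every circuit satisfies $\delta(\m{C})^2\leq\pi_\lambda(\m{C})$.
\label{prop:perc1}
\end{proposition}

\begin{proof}
Let $O$ be a Hermitian operator on the output wires with $\|O\|\leq 1$, and let $\omega$ be the random set of open wires. Propagate $O$ backwards through the circuit as follows. At a gate $\m{G}$ apply $\m{G}^*$. At a wire, in place of $\m{D}$, apply the map $Z\mapsto Z_1$ if the wire is open and $Z\mapsto Z_0$ if it is closed, with the other wires as the reference. Let $O_\omega$ be the resulting Hermitian operator on the input wires.

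The operator that arrives at a wire is independent of whether that wire is open. Therefore,~\eqref{eq:kadison},~\eqref{eq:mean} and~\eqref{eq:second} give, by induction on the steps,
\begin{align}
\EE O_\omega=\m{C}^*(O),\qquad \EE O_\omega^2\leq\m{C}^*(O^2)\leq I.\nonumber
\end{align}
The step at a closed wire removes that wire from the support, and the step at an open wire does not enlarge the support. A gate can add its incoming wires to the support only if one of its outgoing wires belongs to it. Consequently, $O_\omega$ is a multiple of $I$ outside the event $\m{P}$ that an open path joins the input to the output. Since $\Tr\,\Delta=0$, the Cauchy--Schwarz inequality and~\eqref{eq:base} give
\begin{align}
\big(\Tr\,\Delta\,\m{C}^*(O)\big)^2&=\big(\EE\,1_{\m{P}}\Tr\,\Delta O_\omega\big)^2\nonumber\\
&\leq\Pr(\m{P})\,\EE\,\Tr\,\bar\rho\,O_\omega^2\leq\pi_\lambda(\m{C}).\nonumber
\end{align}
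Maximizing over $O$, $\rho_0$ and $\rho_1$ proves the claim.
\end{proof}

For small $\eta$, this value of $\lambda$ is about three times the classical one, and by Remark~\ref{rem:ghz} the loss cannot be removed by sharpening Proposition~\ref{prop:wire}. It arises because the operators $b_j$ need not commute. To avoid it, we first replace the noisy wires by measurement outcomes, and erase a wire only when all the others are classical.

Let $0<\lambda\leq\tfrac{1}{3}$, and let $u_1,u_2,u_3$ be the standard basis of $\mathbb{R}^3$. Consider the qubit measurement with outcomes $y\in\{0,\pm u_1,\pm u_2,\pm u_3\}$ and elements
\begin{align}
M(0)=(1-3\lambda)I,\qquad M(\pm u_j)=\tfrac{\lambda}{2}(I\pm\sigma_j).\nonumber
\end{align}
It satisfies
\begin{align}
\sum_y y_jM(y)=\lambda\sigma_j,\qquad\sum_y y_jy_lM(y)=\lambda\delta_{jl}I.\label{eq:moments}
\end{align}
Let $Z$ be Hermitian, let $C$ be a set of wires, and let $y=(y^e)_{e\in C}$ be a list of outcomes. In the Pauli expansion of $Z$, replace $\sigma_j$ on each wire $e\in C$ by the number $y^e_j/\lambda$, and $\sigma_0$ by $1$. This gives a Hermitian operator $Z[y]$ on the wires outside $C$, which is a diluted form of the classical shadow estimator of~\cite{hkp20}. With $M(y)=\bigotimes_{e\in C}M(y^e)$ we have $\sum_yZ[y]\otimes M(y)=Z$, and we define the second moment
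\begin{align}
Q_C(Z)\triangleq\sum_yZ[y]^2\otimes M(y).\nonumber
\end{align}

\begin{proposition}
Let $\lambda=\eta^2/\kappa$, where either $\kappa=1-\eta$ and $\eta\leq\tfrac{2}{5}$, or $\kappa=1-3\eta^2$ and $\eta<\tfrac{1}{3}$. Then $\lambda\leq\tfrac13$, and every Hermitian $Z$ supported on a set $A$ satisfies
\begin{align}
Q_A(\m{D}_AZ)\leq\m{D}_A(Z^2).\nonumber
\end{align}
\label{prop:meas}
\end{proposition}

\begin{proof}
In both cases $\kappa\geq3\eta^2$, so $\lambda\leq\tfrac13$. Let $n=|A|$, and let $z\in(\mathbb{R}^4)^{\otimes n}$ be the vector of Pauli coefficients of $Z$. Define Hermitian matrices $F^+,F^-,F^0$ on $\CC^4\otimes\CC^2$ through their $2\times2$ blocks:
\begin{align}
&F^+_{ab}=\m{D}(\sigma_a\sigma_b),\qquad F^-_{ab}=\m{D}(\sigma_b\sigma_a),\nonumber\\
&F^0_{00}=I,\qquad F^0_{0j}=F^0_{j0}=\eta\sigma_j,\qquad F^0_{jl}=\kappa\delta_{jl}I,\nonumber
\end{align}
where $0\leq a,b\leq3$ and $1\leq j,l\leq 3$. Let $\psi\in(\CC^2)^{\otimes n}$ and $v=z\otimes\psi$. Expanding the squares and using~\eqref{eq:moments}, we have
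\begin{align}
\langle\psi,Q_A(\m{D}_AZ)\psi\rangle&=\langle v,(F^0)^{\otimes n}v\rangle,\nonumber\\
\langle\psi,\m{D}_A(Z^2)\psi\rangle&=\langle v,(F^+)^{\otimes n}v\rangle=\langle v,(F^-)^{\otimes n}v\rangle,\nonumber
\end{align}
where the last equality holds because $z$ is real, so that the two summation indices can be exchanged. It therefore suffices to find weights $w_\pm\geq0$ with $w_++w_-=1$ such that
\begin{align}
(F^0)^{\otimes n}\leq w_+(F^+)^{\otimes n}+w_-(F^-)^{\otimes n}.\label{eq:goal}
\end{align}

We diagonalize the three forms together. For $\xi=(\xi_0,\ldots,\xi_3)$ with $\xi_a\in\CC^2$, let
\begin{align}
\beta=\frac{1}{\sqrt{3}}\sum_{j=1}^3\sigma_j\xi_j,\qquad\alpha=\xi_0+\sqrt{3}\,\eta\beta.\nonumber
\end{align}
The map $(\xi_1,\xi_2,\xi_3)\mapsto\beta$ is the adjoint of an isometry. If $\gamma$ is the projection of $(\xi_1,\xi_2,\xi_3)$ on its kernel, then $\sum_{j=1}^3\|\xi_j\|^2=\|\beta\|^2+\|\gamma\|^2$, and $\xi\mapsto(\alpha,\beta,\gamma)$ is a linear bijection. Since $F^\pm_{jl}=(1\mp\eta)\delta_{jl}I\pm\eta\sigma_j\sigma_l$, we obtain
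\begin{align}
\langle\xi,F^\pm\xi\rangle&=\|\alpha\|^2+(1\pm2\eta-3\eta^2)\|\beta\|^2+(1\mp\eta)\|\gamma\|^2,\nonumber\\
\langle\xi,F^0\xi\rangle&=\|\alpha\|^2+(\kappa-3\eta^2)\|\beta\|^2+\kappa\|\gamma\|^2.\nonumber
\end{align}
In these coordinates all the matrices in~\eqref{eq:goal} are diagonal, and each diagonal entry is a product of $n$ of the coefficients above.

If $\kappa=1-\eta$, then $0\leq F^0\leq F^+$, and~\eqref{eq:goal} holds with $w_+=1$.

If $\kappa=1-3\eta^2$ and $\eta<\tfrac13$, then $\kappa>2\eta$, and we take $w_\pm=(\kappa\pm2\eta)/(2\kappa)$. With these weights,
\begin{align}
\frac{w_+}{\kappa+2\eta}+\frac{w_-}{\kappa-2\eta}=\frac{1}{\kappa}=\frac{w_+}{1-\eta}+\frac{w_-}{1+\eta}.\nonumber
\end{align}
That is, the coefficients of $\|\beta\|^2$ in $F^\pm$ have weighted harmonic mean $\kappa$, and so do those of $\|\gamma\|^2$. Consider a diagonal entry in which $r$ factors are of type $\beta$ or $\gamma$, and denote their coefficients in $F^\pm$ by $c_1^\pm,\ldots,c_r^\pm>0$. The inequalities between the arithmetic, geometric and harmonic means give
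\begin{align}
w_+\prod_{i=1}^rc_i^++w_-\prod_{i=1}^rc_i^-\geq\prod_{i=1}^r(c_i^+)^{w_+}(c_i^-)^{w_-}\geq\kappa^r.\nonumber
\end{align}
The corresponding entry of $(F^0)^{\otimes n}$ is at most $\kappa^r$, which proves~\eqref{eq:goal}.
\end{proof}

\begin{proposition}
For $\lambda$ as in Proposition~\ref{prop:meas}, every circuit satisfies $\delta(\m{C})^2\leq\pi_\lambda(\m{C})$.
\label{prop:perc2}
\end{proposition}

\begin{proof}
We begin with three properties of $Q$. First, the map $(X_y)_y\mapsto\sum_yX_y\otimes M(y)$ is unital and completely positive, so~\eqref{eq:kadison} gives
\begin{align}
Z^2\leq Q_{C'}(Z)\leq Q_C(Z)\quad\text{for }C'\subseteq C.\label{eq:mono}
\end{align}

Second, let $\m{G}$ be a gate with incoming wires $A$ and outgoing wires $A'$, let $C$ be disjoint from both, and let $Z$ be supported on $C\cup A'$. For each outcome $y$ on $C$, the operator $\m{G}^*(Z[y])$ is Hermitian and supported on $A$. Applying Proposition~\ref{prop:meas} to it, then~\eqref{eq:kadison}, and summing against $M(y)$, we obtain
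\begin{align}
Q_{C\cup A}(\m{D}_A\m{G}^*Z)\leq\m{D}_A\m{G}^*Q_C(Z).\label{eq:gate}
\end{align}

Third, let $H$ be Hermitian and supported on $S$, and let $e\in S$. Let $H_0$ be the sum of the Pauli terms of $H$ that act as the identity on $e$, and let $H_1=H_0+(H-H_0)/\lambda$. Then $H=\lambda H_1+(1-\lambda)H_0$, and
\begin{align}
Q_S(H)=\lambda Q_{S\setminus e}(H_1)+(1-\lambda)Q_{S\setminus e}(H_0).\label{eq:split}
\end{align}
Indeed, for an outcome $y$ on $S\setminus e$ we have $H[y]=aI+B$ with $B=\sum_jb_j\sigma_j$, where now $a$ and the $b_j$ are real \emph{numbers}. Hence $B^2=\sum_jb_j^2I$, and by~\eqref{eq:moments} the operator multiplying $M(y)$ equals $a^2I+2aB+B^2/\lambda$ on both sides of~\eqref{eq:split}.

Now fix two input states. Call a wire \emph{terminal} if it enters no gate, and let $\Delta$ and $\bar\rho$ refer to the two states of the terminal wires, \emph{before} the noise on these wires acts. For a set $S$ of terminal wires, let $\pi(S)$ be the probability of an open path that starts with an input wire and ends with a wire of $S$. We claim that every Hermitian $H$ supported on $S$ satisfies
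\begin{align}
(\Tr\,\Delta H)^2\leq\pi(S)\,\Tr\,\bar\rho\,Q_S(H).\label{eq:claim}
\end{align}
We use induction on the number of gates and, for a given number of gates, on $|S|$. If $S$ is empty, both sides vanish. If the circuit has gates, let $\m{G}$ be the last one in a topological order, with incoming wires $A$ and outgoing wires $A'$. When $S\cap A'$ is empty, deleting $\m{G}$ changes neither side of~\eqref{eq:claim}, and we are done. In the two remaining cases, we will choose a wire $e\in S$ and a number $\pi_1$ such that
\begin{align}
(\Tr\,\Delta H_1)^2&\leq\pi_1\Tr\,\bar\rho\,Q_{S\setminus e}(H_1),\label{eq:open}\\
\pi(S)&=\lambda\pi_1+(1-\lambda)\pi(S\setminus e).\label{eq:recursion}
\end{align}

If there are no gates, take any $e\in S$ and $\pi_1=1$. Then~\eqref{eq:open} follows from~\eqref{eq:base} and~\eqref{eq:mono}, and~\eqref{eq:recursion} holds since $e$ is an input wire.

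Otherwise, take $e\in S\cap A'$, and let $C=S\setminus A'$ and $\pi_1=\pi(C\cup A)$. Given that $e$ is open, an open path from the input reaches $S$ if and only if one reaches $C\cup A$. This gives~\eqref{eq:recursion}. Let $\Delta'$ and $\bar\rho'$ refer to the circuit without $\m{G}$, so that $\Delta=\m{G}\m{D}_A\Delta'$ and $\bar\rho=\m{G}\m{D}_A\bar\rho'$. The operator $H'=\m{D}_A\m{G}^*H_1$ is supported on $C\cup A$, and
\begin{align}
(\Tr\,\Delta H_1)^2=(\Tr\,\Delta'H')^2&\leq\pi_1\Tr\,\bar\rho'\,Q_{C\cup A}(H')\label{eq:usehyp}\\
&\leq\pi_1\Tr\,\bar\rho\,Q_C(H_1),\label{eq:usegate}
\end{align}
where~\eqref{eq:usehyp} is the induction hypothesis and~\eqref{eq:usegate} follows from~\eqref{eq:gate}. Since $C\subseteq S\setminus e$, inequality~\eqref{eq:mono} now yields~\eqref{eq:open}.

In both cases, the induction hypothesis also applies to $H_0$ and $S\setminus e$. Set $\pi_0=\pi(S\setminus e)$ and $s_i=\Tr\,\bar\rho\,Q_{S\setminus e}(H_i)$. By the Cauchy--Schwarz inequality,
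\begin{align}
(\Tr\,\Delta H)^2&\leq\big(\lambda\sqrt{\pi_1s_1}+(1-\lambda)\sqrt{\pi_0s_0}\big)^2\nonumber\\
&\leq\big(\lambda\pi_1+(1-\lambda)\pi_0\big)\big(\lambda s_1+(1-\lambda)s_0\big).\nonumber
\end{align}
By~\eqref{eq:split} and~\eqref{eq:recursion}, this is~\eqref{eq:claim}.

Finally, let $S$ be the set of output wires and let $H=\m{D}_SO$, where $O$ is Hermitian, supported on $S$, and $\|O\|\leq1$. Proposition~\ref{prop:meas} gives $Q_S(H)\leq I$, so $(\Tr\,\Delta H)^2\leq\pi_\lambda(\m{C})$. Maximizing over $O$ and the input states completes the proof.
\end{proof}

Propositions~\ref{prop:perc1} and~\ref{prop:perc2}, together with~\eqref{eq:paths}, give our main theorem. Note that the three terms in the maximum below are the largest ones for $\eta\geq\tfrac25$, for $\tfrac13\leq\eta\leq\tfrac25$, and for $\eta\leq\tfrac13$, respectively.

\begin{theorem}
Let $\m{C}$ be a circuit of length $T$ with $m$ outputs and arbitrary gates of fan-in at most $k$, whose wires are depolarized with probability $p=1-\eta$. Then
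\begin{align}
\delta(\m{C})^2\leq\pi_\lambda(\m{C})\leq m(k\lambda)^T,\nonumber
\end{align}
where
\begin{align}
\lambda=\frac{\eta^2}{\max\left\{\frac{1+2\eta}{3},\ 1-\eta,\ 1-3\eta^2\right\}}.\label{eq:lambda}
\end{align}
\label{thm:main}
\end{theorem}

\begin{remark}
Noiseless one-qubit gates, as in~\cite{kruw10}, are covered by merging each of them into the preceding gate or into the input state. If the output wires are noiseless, the theorem applies to the at most $km$ wires that enter the gates producing them.
\end{remark}

\section{Asymptotic Analysis and Numerical Examples}\label{sec:asymptotics}

In this section we evaluate Theorem~\ref{thm:main} for large and for small fan-in. Let $p_k$ be the infimum of those $p$ for which $\delta(\m{C})\to0$ as $T\to\infty$, uniformly over all circuits with fan-in at most $k$ and one output.

\begin{theorem}
Let $p>1-1/\sqrt{k+3}$. Then there is a constant $c=c(k,p)<1$ such that $\delta(\m{C})\leq\sqrt{m}\,c^T$ for every circuit of fan-in at most $k$. Moreover,
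\begin{align}
\frac{1}{k+3}\leq(1-p_k)^2\leq\frac{\pi/2+o(1)}{k}.\nonumber
\end{align}
\label{thm:largek}
\end{theorem}

\begin{proof}
The assumption reads $k\eta^2<1-3\eta^2$, so $k\lambda<1$ by~\eqref{eq:lambda}. This proves the first statement and the left inequality.

The right inequality comes from the classical majority construction; see~\cite{es03}. We may assume that $k$ is odd. Consider a complete $k$-ary tree of gates, each of which measures its inputs in the computational basis and outputs their majority, and feed it with either all zeros or all ones. Let $f(x)$ be the mean of the majority of $k$ i.i.d. signs with mean $x$. The bias at level $t$ satisfies $b_0=1$ and $b_{t+1}=f(\eta b_t)$. The function $f$ is increasing, $f(0)=0$, and
\begin{align}
f'(0)=\frac{k}{2^{k-1}}\binom{k-1}{(k-1)/2}=(1+o(1))\sqrt{\frac{2k}{\pi}}.\nonumber
\end{align}
If $\eta f'(0)>1$, then $f(\eta b)\geq b$ for some $0<b<1$. Hence $b_t\geq b$ for all $t$, and $\delta(\m{C})\geq\eta b$ at every depth.
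\end{proof}

Thus, above this noise level, no joint measurement of the $m$ outputs can recover one input bit after $\m{O}(\log m)$ steps. For $k\leq5$, the other two terms in~\eqref{eq:lambda} give better values. In particular, solving $6\eta^2=1+2\eta$ shows that the same conclusion holds for fan-in two whenever
\begin{align}
p>\frac{5-\sqrt{7}}{6}=0.3923\ldots\nonumber
\end{align}

Table~\ref{tab:comp} compares the condition $k\lambda<1$ with the earlier bounds. The quantity $(1+\frac{1}{k+3})^k$ is increasing in $k$ and exceeds $2$ at $k=8$, so Theorem~\ref{thm:largek} improves on~\eqref{eq:kruw} for all $k\geq8$. For $k\leq7$, the bound~\eqref{eq:kruw} remains the better one within its restricted model.

\begin{table}[t]
\caption{Noise level $p$ (in percent, rounded up) above which the input is forgotten}
\label{tab:comp}
\centering
\begin{tabular}{c|cc|c|c}
\hline
 & \multicolumn{2}{c|}{Arbitrary gates} & Unitary gates & Classical\\
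$k$ & \cite{razborov04} & Theorem~\ref{thm:main} & \cite{kruw10} & \cite{es99}\\
\hline
2 & 50.0 & 39.3 & 35.7 & 29.3\\
3 & 66.7 & 53.8 & 49.1 & 42.3\\
4 & 75.0 & 61.0 & 56.6 & 50.0\\
8 & 87.5 & 69.9 & 70.0 & 64.7\\
16 & 93.8 & 77.1 & 79.0 & 75.0\\
100 & 99.0 & 90.2 & 91.7 & 90.0\\
\hline
\end{tabular}
\end{table}

Theorem~\ref{thm:main} also extends the depth bound of Evans and Schulman~\cite{es99} to quantum gates. Here each input wire carries one Boolean variable in the computational basis. A variable may be supplied on any number of wires, and at any stage of the computation.

\begin{corollary}
Suppose that measuring the single output of a circuit of fan-in at most $k$ computes, with error probability at most $\epsilon<\tfrac12$ on every input, a Boolean function that depends on $n$ variables. If every path contains at most $d$ gates, then
\begin{align}
n(1-2\epsilon)^2\leq\max\{1,(k\lambda)^d\}.\nonumber
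\end{align}
\end{corollary}

\begin{proof}
For each variable, choose two assignments that differ only in this variable and give different values of the function. Regard the wires of the other variables as prepared by gates with no inputs. By Theorem~\ref{thm:main} and the union bound, $(1-2\epsilon)^2\leq\sum_P\lambda^{g(P)}$, where $P$ runs over the paths from this variable to the output and $g(P)$ is the number of gates on $P$. Now sum over the variables, and use Kraft's inequality $\sum_Pk^{-g(P)}\leq1$ for the set of all paths from the inputs to the output.
\end{proof}

When the geometry of the circuit is known, the percolation bound is stronger than~\eqref{eq:paths}. In a one-dimensional brickwork circuit, the wires are bonds of the oriented square lattice. The critical probability of this lattice exceeds $0.629$, and below it the probability of an open path of length $T$ from a given site decays exponentially~\cite{dhar82,durrett84}. For $p\geq0.29$ we have $\lambda<0.625$. Hence, at $29\%$ noise, brickwork circuits of arbitrary two-qubit channels forget their input after $\m{O}(\log m)$ layers.

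\section{Nonsymmetric Noise}\label{sec:nonsym}

In this section the wires have any finite dimension, and $\m{D}$ is replaced by a channel $\m{N}$ with Kraus operators $K_i$. Suppose that operators $L_i$ and a state $\tau$ satisfy
\begin{align}
\sum_iK_i^\dagger XL_i=\Tr(\tau X)I\quad\text{for all }X.\label{eq:dual}
\end{align}
If the $K_i$ form a basis of the matrix space, then~\eqref{eq:dual} holds for any $\tau$ with $L_i=\tau\tilde{K}_i$, where $\{\tilde{K}_i\}$ is the dual basis for the Hilbert--Schmidt inner product.

\begin{theorem}
If~\eqref{eq:dual} holds and $0<\lambda<1$ satisfies
\begin{align}
(1-\lambda)\sum_iL_i^\dagger L_i\leq I,\nonumber
\end{align}
then every circuit with noise $\m{N}$ on its wires satisfies $\delta(\m{C})^2\leq\pi_\lambda(\m{C})$.
\label{thm:general}
\end{theorem}

\begin{proof}
Let $V=\sum_iK_i\otimes|i\rangle$ and $W=\sum_i(L_i-K_i)\otimes|i\rangle$. Then $V$ is an isometry, and~\eqref{eq:dual} with $X=I$ gives $V^\dagger W=0$. Thus $W^\dagger W=\sum_iL_i^\dagger L_i-I\leq\frac{\lambda}{1-\lambda}I$, and since $V$ and $W$ have orthogonal ranges,
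\begin{align}
VV^\dagger+\tfrac{1-\lambda}{\lambda}WW^\dagger\leq I.\label{eq:bessel}
\end{align}
Let $Z$ be a Hermitian operator on the wire and a reference. Define
\begin{align}
H&=\m{N}^*(Z)=V^\dagger ZV,\nonumber\\
Z_0&=V^\dagger Z(V+W),\qquad Z_1=Z_0+(H-Z_0)/\lambda.\nonumber
\end{align}
By~\eqref{eq:dual}, $Z_0$ is Hermitian and acts as the identity on the wire. If $Z$ acts as the identity on the wire, then $Z_0=Z_1=Z$. Furthermore, $\lambda Z_1+(1-\lambda)Z_0=H$ and
\begin{align}
\lambda Z_1^2+(1-\lambda)Z_0^2&=H^2+\tfrac{1-\lambda}{\lambda}(Z_0-H)^2\nonumber\\
&=V^\dagger Z\left(VV^\dagger+\tfrac{1-\lambda}{\lambda}WW^\dagger\right)ZV\nonumber\\
&\leq\m{N}^*(Z^2),\nonumber
\end{align}
by~\eqref{eq:bessel}. These are the only properties of the maps $Z\mapsto Z_0$ and $Z\mapsto Z_1$ used in the proof of Proposition~\ref{prop:perc1}.
\end{proof}

\subsection{Examples: Pauli Noise and Thermal Relaxation}

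For a Pauli channel that applies $\sigma_a$ with probability $r_a>0$, take $K_a=\sqrt{r_a}\,\sigma_a$, $L_a=\sigma_a/(4\sqrt{r_a})$ and $\tau=I/2$. Theorem~\ref{thm:general} gives the following.

\begin{corollary}
Under Pauli noise, $\delta(\m{C})/\sqrt{m}$ decays exponentially in $T$, uniformly over circuits of fan-in at most $k$, whenever
\begin{align}
\frac{16}{r_0^{-1}+r_1^{-1}+r_2^{-1}+r_3^{-1}}>1-\frac1k.\nonumber
\end{align}
\end{corollary}

The degradation argument behind~\eqref{eq:razborov} gives $4\min_ar_a$ on the left-hand side, so the minimum has been replaced by the harmonic mean. The same happens in~\eqref{eq:PW}, where the erasure probability $1-\eta^2$ is twice the harmonic mean of the two transition probabilities of the BSC.

Finally, consider thermal relaxation (generalized amplitude damping), with damping probability $0<\theta<1$ and excited population $0<q<1$. With $s=\sqrt{1-\theta}$, its Kraus operators are
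\begin{align}
K_1&=\sqrt{1-q}\,\diag(1,s),&K_2&=\sqrt{q}\,\diag(s,1),\nonumber\\
K_3&=\sqrt{\theta(1-q)}\,|0\rangle\langle1|,&K_4&=\sqrt{\theta q}\,|1\rangle\langle0|,\nonumber
\end{align}
and the dual basis is
\begin{align}
\tilde K_1&=\frac{\diag(1,-s)}{\theta\sqrt{1-q}},&\tilde K_2&=\frac{\diag(-s,1)}{\theta\sqrt{q}},\nonumber\\
\tilde K_3&=\frac{|0\rangle\langle1|}{\sqrt{\theta(1-q)}},&\tilde K_4&=\frac{|1\rangle\langle0|}{\sqrt{\theta q}}.\nonumber
\end{align}
Let $c=\theta(1-q)$ and $\tau=\diag(\tau_0,\tau_1)$. Then
\begin{align}
\sum_iL_i^\dagger L_i=\frac{\diag\big(\mu,\ \mu-s^2(\tau_0^2-\tau_1^2)\big)}{\theta^2q(1-q)},\nonumber
\end{align}
where $\mu=(1-c)\tau_0^2+c\tau_1^2$. Choosing $\tau_0=\max\{c,\tfrac12\}$, we find that $\delta(\m{C})^2\leq m(k\lambda)^T$ holds with
\begin{align}
\lambda=\begin{cases}
1-4\theta^2q(1-q) & c\leq\tfrac12,\\[3pt]
\dfrac{1-\theta}{1-\theta+\theta q} & c\geq\tfrac12.
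\end{cases}\nonumber
\end{align}

\begin{thebibliography}{99}

\bibitem{razborov04}
A.~A. Razborov, ``An upper bound on the threshold quantum decoherence rate,'' \emph{Quantum Inf. Comput.}, vol.~4, no.~3, pp. 222--228, 2004.

\bibitem{es99}
W.~S. Evans and L.~J. Schulman, ``Signal propagation and noisy circuits,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~7, pp. 2367--2373, 1999.

\bibitem{kruw10}
J.~Kempe, O.~Regev, F.~Unger, and R.~de~Wolf, ``Upper bounds on the noise threshold for fault-tolerant quantum computing,'' \emph{Quantum Inf. Comput.}, vol.~10, pp. 361--376, 2010.

\bibitem{bcllsu06}
H.~Buhrman, R.~Cleve, M.~Laurent, N.~Linden, A.~Schrijver, and F.~Unger, ``New limits on fault-tolerant quantum computation,'' in \emph{Proc. FOCS}, 2006, pp. 411--419.

\bibitem{pv10}
M.~B. Plenio and S.~Virmani, ``Upper bounds on fault tolerance thresholds of noisy Clifford-based quantum computers,'' \emph{New J. Phys.}, vol.~12, 033012, 2010.

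\bibitem{fms22}
O.~Fawzi, A.~M\"uller-Hermes, and A.~Shayeghi, ``A lower bound on the space overhead of fault-tolerant quantum computation,'' in \emph{Proc. ITCS}, 2022.

\bibitem{ordentlich16}
O.~Ordentlich, ``Novel lower bounds on the entropy rate of binary hidden Markov processes,'' arXiv:1601.06453, 2016.

\bibitem{samorodnitsky16}
A.~Samorodnitsky, ``On the entropy of a noisy function,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, pp. 5446--5464, 2016.

\bibitem{pw17}
Y.~Polyanskiy and Y.~Wu, ``Strong data-processing inequalities for channels and Bayesian networks,'' in \emph{Convexity and Concentration}. Springer, 2017, pp. 211--249.

\bibitem{hrs22}
C.~Hirche, C.~Rouz\'e, and D.~Stilck Fran\c{c}a, ``On contraction coefficients, partial orders and approximation of capacities for quantum channels,'' \emph{Quantum}, vol.~6, 862, 2022.

\bibitem{zw26}
C.~Zhu and X.~Wang, ``Quantum incapacity from observable shadows,'' arXiv:2607.24693, 2026.

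\bibitem{hirche26}
C.~Hirche, ``Quantum estimation, channel orders, and private capacity,'' arXiv:2610.03706, 2026.

\bibitem{kadison52}
R.~V. Kadison, ``A generalized Schwarz inequality and algebraic invariants for operator algebras,'' \emph{Ann. of Math.}, vol.~56, pp. 494--503, 1952.

\bibitem{lr99}
A.~Lesniewski and M.~B. Ruskai, ``Monotone Riemannian metrics and relative entropy on noncommutative probability spaces,'' \emph{J. Math. Phys.}, vol.~40, pp. 5702--5724, 1999.

\bibitem{hkp20}
H.-Y. Huang, R.~Kueng, and J.~Preskill, ``Predicting many properties of a quantum system from very few measurements,'' \emph{Nature Physics}, vol.~16, pp. 1050--1057, 2020.

\bibitem{es03}
W.~S. Evans and L.~J. Schulman, ``On the maximum tolerable noise of $k$-input gates for reliable computation by formulas,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~11, pp. 3094--3098, 2003.

\bibitem{dhar82}
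D.~Dhar, ``Diode-resistor percolation in two and three dimensions: I. Upper bounds on critical probability,'' \emph{J. Phys. A}, vol.~15, pp. 1849--1858, 1982.

\bibitem{durrett84}
R.~Durrett, ``Oriented percolation in two dimensions,'' \emph{Ann. Probab.}, vol.~12, no.~4, pp. 999--1040, 1984.

\end{thebibliography}

\end{document}
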